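# Flicker noise, multifractality and a sharp self-trapping threshold for Davydov's beta kink

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the exact ground state of the quantum Davydov chain, with no ansatz and no added disorder, at arbitrary hopping and coupling. The displacement noise in the frame of the amide-I excitation obeys a 1/f law. Given a snapshot of the lattice, the distribution of the excitation is multifractal, and I obtain all its exponents. It is localized if and only if $\sqrt{wM}\,\beta_0^2>\pi\hbar$, where $\beta_0$ is the kink height, $w$ the elastic constant and $M$ the peptide mass. Below this threshold it converges to a size-biased Gaussian multiplicative chaos. Above it, the spatial correlations have a power-law tail, whose exponent I determine. The threshold and the exponents do not depend on the hopping constant.

## I. Introduction

Rosu [1], following his work with Canessa [2], proposed that the $\beta$-kink of the Davydov model [3] has power-law correlations in time and space, caused by microscopic fluctuations that the continuum soliton leaves out. He modelled these by a random jitter of the kink. His 1/f spectrum rests on an assumed flat distribution of trap energies, and his multifractality on a formal identification of the kink profile with a multifractal function. He left open whether the vibrational soliton is self-organized as well.

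My aim is to derive such power laws from the Davydov Hamiltonian itself. The microscopic fluctuations will be the zero-point motion of the lattice. The ground state is translation invariant, so its mean amide-I density is flat. I therefore ask where the excitation is *once the displacements of the peptide groups are known*. This is the conditional density of the exact factorization method [4]. The answer depends on one number,

$$\gamma^2=\frac{2\sqrt{wM}\,\beta_0^2}{\pi\hbar},\qquad \beta_0=\frac{2\chi}{w},\tag{1}$$

and changes character at $\gamma^2=2$.

Self-trapping in this model has been studied by variational methods [3], by quantum Monte Carlo [5] and in the anti-adiabatic approximation [6]. It is usually regarded as a crossover, since polaron energies are analytic in the coupling under broad conditions [7]. The transition found here concerns the measured state. In this respect it resembles the measurement-induced transitions of Luttinger liquids [8].

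Multifractality and freezing are known for exponentials of log-correlated Gaussian fields, including Dirac zero modes in quenched disorder [9–11]. Such fields also give Gaussian multiplicative chaos [12,13], and the Bayesian reading of size-biased measures is noted in [14]. To use this theory here, two further things are needed. One must control the non-Gaussian interacting ground state uniformly in the chain length, and one must weight the snapshots by their quantum probabilities. I know of no earlier treatment of this problem.

Section II introduces the model and represents its ground state as a randomly perturbed kink. Section III derives the flicker noise, Section IV the multifractality, and Section V the self-trapping threshold. Some concluding remarks follow.

## II. Davydov Model

### A. Hamiltonian and conditional density

Take one amide-I quantum on a ring of $N\ge10$ peptide groups, with $J\ge0$ and $\chi>0$:

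$$H=-J\sum_n(B_n^\dagger B_{n+1}+{\rm h.c.})+\sum_n\Big[\frac{\pi_n^2}{2M}+\frac w2(u_{n+1}-u_n)^2\Big]+\chi\sum_nB_n^\dagger B_n(u_{n+1}-u_{n-1}).$$

The centre of mass is removed, so $\sum_n u_n=0$. I use units in which $\hbar=1$ and $w/M=1$, and write $|x|$ for distance on the ring. The constants $C$ and $O(1)$ may depend on the model parameters and on fixed exponents, but never on $N$, sites or times.

Let $\omega=(-\Delta)^{1/2}$ act on real functions of zero mean on the ring. Its eigenvalues are $\omega_k=2|\sin(k/2)|$, where $k=2\pi j/N\in(-\pi,\pi]$ and $k\neq0$. A hat denotes the unitary Fourier transform. In the phonon vacuum, $\xi=(2M\omega)^{1/2}u$ has the standard Gaussian law $\nu$. I represent lattice states in $L^2(\nu)$, and $\eta$ always denotes a vector with law $\nu$. Put

$$e_x=-\frac{2\chi}{\gamma\sqrt{2M}}\,\omega^{-3/2}(\delta_{x+1}-\delta_{x-1}),\qquad |\hat e_x(k)|^2=\frac{\pi\cos^2(k/2)}{N\omega_k}.$$

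With the excitation at $x$, the interaction is $-\frac\gamma2\langle\omega e_x,\xi\rangle$. The shift $\xi\to\xi+\gamma e_0$ displaces site $n$ by

$$-\tfrac12\beta_0(1-2n/N),\qquad 0<n<N,\tag{2}$$

and leaves site $0$ fixed. Thus $\gamma e_x$ is the static $\beta$-kink at $x$.

Since $\cos^2(k/2)/\omega_k-1/|k|$ is bounded, the overlap of two kinks is logarithmic:

$$K(x):=\langle e_0,e_x\rangle=\sum_{1\le j\le N/2}\frac{\cos(2\pi jx/N)}j+O(1)=\log\frac N{1+|x|}+O(1).\tag{3}$$

Let $\Psi(x,\xi)>0$ be the normalized, translation-invariant ground state, with energy $E_0$. For $J>0$ it is the only ground state, by the Perron–Frobenius theorem. Define

$$f_x(\xi)=N\Psi(x,\xi)^2,\qquad p_x(\xi)=\frac{f_x(\xi)}{\sum_yf_y(\xi)}.$$

Let $\mathbb P$ be the Born probability for measuring the position $X$ of the excitation together with $\xi$. Under $\mathbb P$, the position is uniform, and given $X=x$ the lattice has law $f_x\nu$. Conversely, $p_x(\xi)$ is the probability of $X=x$ given the snapshot $\xi$.

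### B. The kink in the exact ground state

For a vector $b$, let $b_x$ be its translate by $x$. Define the translation-invariant seminorm

$$\Lambda(b)=\int_0^\infty\max_y|\langle b,\omega e^{-s\omega}e_y\rangle|\,ds .$$

**Lemma 1.** *For each $N$ there is a bounded random vector $b$ such that, given $X=x$, the lattice has the law of $\eta+\gamma e_x+b_x$, with $\eta$ and $b$ independent. Moreover:*

(a) *$|\langle b_x,e_y\rangle|\le\Lambda(b)$ and $|\langle b_x,b'_y\rangle|\le2\gamma\Lambda(b)$ for all $b,b'$ in the support;*

(b) *$\mathbb E\,e^{m\Lambda(b)}\le C_m$ for every $m$;*

(c) *$\mathbb E|\hat b(k)|^2\le C/N$.*

The kink has squared norm about $\gamma^2\log N$, whereas the correction $b$ caused by hopping stays of order one.

*Proof.* I start from the path representation used for Nelson's model [15]. Put $\psi_T=e^{-T(H-E_0)}1$, which converges to a positive multiple of $\Psi$.

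The free lattice generates a stationary Gaussian process $\xi_t$ with covariance $e^{-|t-s|\omega}$. The hopping generates a simple random walk $Y_t$ on $\mathbb Z$, with rate $J$ in each direction. By the Feynman–Kac formula, $\psi_T(0,\cdot)^2\nu$ is proportional to the law of $\xi_0$ under the weight

$$\exp\Big(\frac\gamma2\int_{-T}^T\langle\omega e_{Y_t},\xi_t\rangle\,dt\Big),\qquad Y_0=0.$$

Let $Q_T$ be the normalized law of the path under this weight. Given the path, the weight only shifts the Gaussian process. Its mean at time $s$ becomes

$$c(s)=\frac\gamma2\int_{-T}^T\omega e^{-|t-s|\omega}e_{Y_t}\,dt.\tag{4}$$

I first bound the path by a Combes–Thomas argument [16]. Let $H_\zeta$ be $H$ with its two hopping amplitudes multiplied by $e^{\pm\zeta}$, for real $\zeta$. Then ${\rm Re}\,H_\zeta\ge E_0-2J(\cosh\zeta-1)$. For $-T/2\le s<t\le T/2$,

$$Q_T\big[e^{\zeta(Y_t-Y_s)}\big]=\frac{\langle\psi_{T+s},e^{-(t-s)(H_\zeta-E_0)}\psi_{T-t}\rangle}{\|\psi_T\|^2}\le2e^{2J(t-s)(\cosh\zeta-1)}.$$

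The inequality holds once $T$ is so large, depending on $N$, that $\|\psi_{T/2}\|^2\le2\|\psi_T\|^2$. Choosing $\zeta=\pm(1+t-s)^{-1/2}$ gives, at every coupling,

$$Q_T\Big[\exp\frac{|Y_t-Y_s|}{\sqrt{1+|t-s|}}\Big]\le4e^{2J}.\tag{5}$$

Now set

$$b^T=\frac\gamma2\int_{-T/2}^{T/2}\omega e^{-|t|\omega}(e_{Y_t}-e_0)\,dt .$$

For fixed $N$, these vectors are bounded, and $c(0)-\gamma e_0-b^T\to0$ uniformly in the path. Let $b$ be a subsequential limit in law as $T\to\infty$. This gives the stated representation. By continuity, it suffices to prove (a)–(c) for $b^T$.

Property (a) follows from $e_y=\int_0^\infty\omega e^{-s\omega}e_y\,ds$ and the formula for $b^T$.

For (b), consider

$$\Gamma(t,x)=\langle\omega e_0,e^{-t\omega}\omega e_x\rangle=\frac\pi N\sum_k\omega_k\cos^2(k/2)\,e^{-t\omega_k}\cos kx .$$

Since $2|k|/\pi\le\omega_k\le|k|$, we have

$$|\Gamma(t,x)|\le C(1+t)^{-2},\qquad|\Gamma(t,x)-\Gamma(t,y)|\le C|x-y|(1+t)^{-3}.$$

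Inserting these bounds in $\Lambda$ and integrating over $s$ gives

$$\Lambda(b^T)\le C\int_{-T/2}^{T/2}\min\Big\{\frac1{1+|t|},\frac{|Y_t|}{(1+|t|)^2}\Big\}dt\le C+C\log(1+L).$$

Here $L$ is the total length of the times $|t|\le T/2$ at which $|Y_t|>(1+|t|)^{3/4}$. By (5) and Minkowski's inequality, for $m\ge1$,

$$\|L\|_m\le C\int e^{-(1+|t|)^{1/4}/m}\,dt.$$

So every moment of $L$ is bounded, which proves (b).

Finally, (5) gives

$$\|\hat b^T(k)\|_2\le C|\hat e_0(k)|\,|k|\int\omega_ke^{-|t|\omega_k}\sqrt{1+|t|}\,dt\le CN^{-1/2},$$

which is (c). ∎

## III. Flicker noise of the $\beta$-kink

The quantum counterpart of the kink profile in the moving frame is $\beta=u_{X+n}$, the displacement $n$ sites from the excitation. Its noise spectrum is the measure $S_\beta$ defined by

$$R(t):=\langle\beta\Psi,e^{-t(H-E_0)}\beta\Psi\rangle=\int e^{-t\lambda}S_\beta(d\lambda).$$

**Theorem 1.** *For every $J$ and $\chi$, uniformly in $N$, $n$ and $1/N\le\lambda_1<\lambda_2\le1$,*

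$$S_\beta([\lambda_1,\lambda_2])=\frac{\beta_0^2}{\pi^2\gamma^2}\log\frac{\lambda_2}{\lambda_1}+O(1).\tag{6}$$

This is the 1/f law in integrated form, valid down to the lowest frequency of the chain. The coefficient equals $\hbar/(2\pi\sqrt{wM})$, as for a fixed site of the bare lattice. Neither the dressing nor the motion of the excitation changes it.

*Proof.* Write $u_y=\langle d_y,\xi\rangle$, where $|\hat d_y(k)|^2=(2MN\omega_k)^{-1}$. Conditioning on the path gives

$$R(t)=\lim_{T\to\infty}Q_T\big[\langle d_n,e^{-t\omega}d_{Y_t+n}\rangle+m_0m_t\big],\qquad m_s=\langle d_{Y_s+n},c(s)\rangle .$$

Split $c(s)$ into $\gamma e_{Y_s}$ and a remainder. The first part contributes at most $\beta_0/2$ to $|m_s|$, by (2). By (5), the remainder obeys Lemma 1(c) as $T\to\infty$. Its contribution therefore has $L^2$ norm at most $CN^{-1}\sum_k\omega_k^{-1/2}\le C$. Hence $Q_T[m_0m_t]=O(1)$.

Replacing $Y_t$ by $0$ in the first term changes it by at most $C|Y_t|/(1+t)$, which has bounded mean. So for $0\le t\le N$,

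$$R(t)=\frac1{2MN}\sum_k\frac{e^{-t\omega_k}}{\omega_k}+O(1)=\frac1{2\pi M}\log\frac N{1+t}+O(1).$$

In particular, $R(N)\le C$, and $R(t)-R(2t)\le C$ for $t\le N/2$. These two bounds give $S_\beta([\lambda,2\lambda])\le C$ for every $\lambda>0$. Summing over octaves,

$$\big|R(0)-R(t)-S_\beta([1/t,\infty))\big|\le\int_{\lambda<1/t}t\lambda\,dS_\beta+\int_{\lambda\ge1/t}e^{-t\lambda}dS_\beta\le C.$$

Taking $t=1/\lambda_1$ and $t=1/\lambda_2$ and subtracting proves (6). ∎

## IV. Multifractality of $\beta$-kinks

### A. Reduction to a logarithmic field

Put $\phi_x(\xi)=\langle e_x,\xi\rangle$. Lemma 1 gives the exact factorization

$$f_x=e^{\gamma\phi_x-\gamma^2K(0)/2}D_x,\qquad D_x(\xi)=\mathbb E_b\,e^{\langle b_x,\xi\rangle-\gamma\langle e_0,b\rangle-|b|^2/2}.\tag{7}$$

Call a vector $h$ *admissible* if $|\langle b_x,h\rangle|\le C\Lambda(b)$ for all $x$ and all $b$ in the support. By Lemma 1(a), this covers $\gamma e_0+b'$, and every combination $\sum a_ye_y$ with bounded $\sum|a_y|$.

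Let $\xi=\eta+h$, with $h$ admissible and independent of $\eta$. For $m\ge1$, Jensen's inequality and a Gaussian integration give $\mathbb E D_x^{\pm m}\le\mathbb E_be^{C_m\Lambda(b)}$, which is bounded. Therefore, for any set $I$ of $n$ sites,

$$\Big\|\max_{x\in I}D_x^{\pm1}\Big\|_m\le C_mn^{1/m},\qquad\mathbb E\max_{x\in I}|\log D_x|=o(\log n).\tag{8}$$

Here and below, $o(\cdot)$ is uniform in $N\ge n$.

For an arc $I$ of $n$ sites, let $\bar e$ be the average of $e_x$ over $I$, and put $\tilde e_x=e_x-\bar e$ and $\ell=\log(N/n)$. Averaging (3) gives, for $x,y\in I$,

$$\langle e_x,\bar e\rangle=\ell+O(1),\qquad|\bar e|^2=\ell+O(1),\qquad\langle\tilde e_x,\tilde e_y\rangle=\log\frac n{1+|x-y|}+O(1).\tag{9}$$

Define $F(s)=1+s^2/2$ for $|s|\le\sqrt2$, and $F(s)=\sqrt2|s|$ otherwise.

**Lemma 2.** (a) *For real $s$, $\log\sum_xe^{s\phi_x(\eta)}=(F(s)+o(1))\log N$, in mean and in probability.*

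(b) *Let $d(x)$ be the distance to a set of one or two sites in an arc $I$ of $n$ sites. For $s>0$ and $t\ge0$,*

$$\mathbb E\log\sum_{x\in I}\exp\Big(s\phi_x(\eta)+st\log\frac n{1+d(x)}\Big)\le\big(\max\{F(s),st\}+o(1)\big)\log n .$$

*Proof.* Arguin and Zindy [11, Corollary 1.3] prove the limit (a), in $L^1$, for a centred Gaussian field on the ring with variance $\log N+1-\log2$ and covariance $\log(N/|x-y|)-\log2$. This differs from (3) by $O(1)$. Gaussian interpolation then changes the expected logarithm by only $O(s^2)$. Its variance is at most $s^2K(0)$, by the Gaussian Poincaré inequality. This proves (a).

For (b), first take an arc of $n'$ sites. Subtracting the average of $\phi$ over that arc leaves the expected log-sum unchanged. Put $a=\min\{1,\sqrt2/s\}$, and use $\log\sum z_x\le a^{-1}\log\sum z_x^a$. Jensen's inequality and (9) bound the expected log-sum of $e^{s\phi_x}$ by $F(s)\log n'+C$.

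Each set $\{x\in I:2^j\le1+d(x)<2^{j+1}\}$ is a bounded number of arcs of at most $2^j$ sites. On each of these, the expected log-sum in (b) is at most

$$F(s)\log2^j+st\log(n/2^j)+C\le\max\{F(s),st\}\log n+C.$$

After the average of $\phi$ over $I$ is subtracted, these $O(\log n)$ log-sums are $O(\sqrt{\log n})$-Lipschitz in $\eta$. By Gaussian concentration, combining them costs only $O(\sqrt{\log n\,\log\log n})$. ∎

### B. The spectrum

**Theorem 2.** *For every $J\ge0$, $\gamma>0$ and real $q$, in $\mathbb P$-probability,*

$$-\frac{\log\sum_xp_x^q}{\log N}\to\tau(q)=q\Phi(1)-\Phi(q),\qquad\Phi(q)=\max\{F(q\gamma),\,q\gamma^2\}.\tag{10}$$

For $\gamma\le\sqrt2$ this reads

$$\tau(q)=\begin{cases}(q-1)(1-\gamma^2q/2),&|q|\le\sqrt2/\gamma,\\ q\,(1\mp\gamma/\sqrt2)^2,&\pm q>\sqrt2/\gamma.\end{cases}$$

For $\gamma>\sqrt2$ it reads $\tau(q)=\min\{0,q\gamma^2-F(q\gamma)\}$, which vanishes exactly when $q\ge1-\sqrt{1-2/\gamma^2}$. This second case differs from the frozen phase of quenched models [9,10], because the snapshot contains the kink of the excitation itself.

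*Proof.* By translation invariance, condition on $X=0$, so that $\xi=\eta+\gamma e_0+b$. By (7), (8) and Lemma 1,

$$\log f_x=\gamma\phi_x(\eta)+\gamma^2K(x)-\tfrac12\gamma^2K(0)+o(\log N)$$

in probability, uniformly in $x$. It suffices to show that

$$Z_q=\sum_x e^{q\gamma\phi_x(\eta)+q\gamma^2K(x)}=N^{\Phi(q)+o(1)}.$$

The case $q=0$ is trivial. For $q>0$, the upper bound follows from Lemma 2(b), with $s=q\gamma$ and $t=\gamma$, and from concentration. The term $x=0$ gives the lower exponent $q\gamma^2$. Lemma 2(a) and $K\ge-C$ give the lower exponent $F(q\gamma)$.

For $q<0$, the bound $K\ge-C$ gives the upper exponent $F(q\gamma)=\Phi(q)$. For the lower bound, keep only the arc $|x|\ge N/5$, on which $K$ is bounded. This arc and its translate by $\lfloor N/2\rfloor$ cover the ring. Their log-sums of $e^{q\gamma\phi_x}$ have equal means and variances $O(\log N)$. By Lemma 2(a), each therefore has exponent $F(q\gamma)$. ∎

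### C. The limiting measure

For $\gamma<\sqrt2$, let $\mathcal M$ be the Gaussian multiplicative chaos on the circle $\mathbb T=\mathbb R/\mathbb Z$ with covariance $-\gamma^2\log|2\sin\pi(\theta-\theta')|$ and mean $d\theta$.

**Theorem 3.** *Let $\gamma<\sqrt2$ and $J\ge0$. For every bounded, weakly continuous function $G$ of probability measures on $\mathbb T$,*

$$\mathbb E\,G\Big(\sum_xp_x\delta_{x/N}\Big)\to\mathbb E\Big[\mathcal M(\mathbb T)\,G\Big(\frac{\mathcal M}{\mathcal M(\mathbb T)}\Big)\Big].\tag{11}$$

*Proof.* I use Shamov's approximation theorem [13, Theorem 3]. Let Gaussian fields on a finite measure space $(\mathcal T,\mu)$ be built from one white noise by bounded operators from its Hilbert space into $L^2(\mu)$. Suppose that these converge strongly to an injective operator, that all covariance kernels are square integrable and converge in measure to the limiting kernel, and that the total chaos masses are uniformly integrable. The theorem states that integrals of $L^1(\mu)$ functions against the chaoses then converge in $L^1$ to those against the limiting chaos.

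Identify the Fourier modes $j$ for different $N$, so that each $\xi$ is a projection of one white noise. Realize $b$ as a function of $z\in[0,1]$. Fix $A>0$, and on $\mathcal T=\mathbb T\times[0,1]$ set

$$v_N(\theta,z)=\gamma e_x+b_x(z)\,\mathbf 1\{\Lambda(b(z))\le A\},\qquad x=\lfloor N\theta\rfloor .$$

I check the hypotheses for the fields $\langle v_N,\xi\rangle$.

*Operators.* We have $|\hat e_x(2\pi j/N)|^2\le C/|j|$, with limit $1/(2|j|)$ for fixed $j$. Together with Lemma 1(c), this shows that the operators $h\mapsto\langle v_N,h\rangle$ are uniformly bounded and converge on each mode. So they converge strongly, and the limit is the injective operator of the logarithmic field on $\mathbb T$.

*Kernels.* The term $\gamma^2K$ converges in $L^2$ to the covariance of $\mathcal M$. For independent uniform $x,x'$, the mean of $\langle b_x,h_{x'}\rangle^2$ is $\sum_k|\hat b(k)|^2|\hat h(k)|^2$. By Lemma 1(c), every term containing $b$ thus has mean square $O(N^{-1}\log N)$.

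*Masses.* By Lemma 1(a), the kernel is at most $\gamma^2K(x-x')+4\gamma A$. Kahane's comparison inequality and moment theorem [12] bound the total masses in $L^p$ for $1<p<2/\gamma^2$.

The truncated chaoses, projected to $\mathbb T$, therefore converge to $\mathcal M$. Without the truncation, the projection is exactly $\mathcal M_N(d\theta)=f_{\lfloor N\theta\rfloor}d\theta$. The expected total variation norm of the difference is at most $2\,{\rm Prob}(\Lambda>A)\le Ce^{-A}$.

Letting $A\to\infty$ shows that $\mathcal M_N\to\mathcal M$ weakly in $\nu$-probability, with total masses converging in $L^1(\nu)$. Under $\mathbb P$ the snapshot has law $\mathcal M_N(\mathbb T)\,\nu$, and (11) follows. ∎

## V. Self-trapping of the vibrational soliton

The exponent $\tau(2)=0$ does not by itself imply localization on finitely many sites. To decide this, draw a second position $X'$ from $p(\xi)$, independently of $X$ given $\xi$. Then

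$$\mathbb P(X'-X=y)=\mathbb E\sum_xp_xp_{x+y}$$

is the spatial autocorrelation of the conditional density.

**Theorem 4.** *Let $J\ge0$.*

(a) *If $\gamma\le\sqrt2$, then $\mathbb E\sum_xp_x^2\to0$ as $N\to\infty$.*

(b) *If $\gamma>\sqrt2$, then $\inf_N\mathbb E\sum_xp_x^2>0$. Moreover, as $r\to\infty$, uniformly in $N\ge5r$,*

$$\mathbb P(|X-X'|>r)=r^{-\kappa+o(1)},\qquad\kappa=\begin{cases}(\gamma-\sqrt2)^2/2,&\gamma\le2\sqrt2,\\ \gamma^2/4-1,&\gamma\ge2\sqrt2.\end{cases}\tag{12}$$

The exponent $\kappa$ has the form of the error exponent for orthogonal signals in Gaussian noise, and the upper bound below adapts Gallager's method for that problem [17].

Throughout the proof I condition on $X=0$ and write $f(A)=\sum_{x\in A}f_x$. For (b), put $\sigma=\max\{\sqrt2,\gamma/2\}$, so that

$$\kappa+1=\tfrac12\big[(\gamma-\sigma)^2+\sigma^2\big].$$

*Upper bound in (b).* Take a nonempty set $A=\{n<|y|\le2n\}$, and apply (9) to $I=\{|y|\le2n\}$. For $0<a\le1$,

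$$\mathbb P(X'\in A\mid X=0)\le\mathbb E\,(f(A)/f_0)^a.$$

With $\xi=\eta+\gamma e_0+b$, equations (3) and (7) give

$$\frac{f(A)}{f_0}\le Cn^{-\gamma^2}W\cdot e^{2\gamma\Lambda(b)}D_0^{-1}\max_{y\in A}D_y,\qquad W=\sum_{y\in A}e^{\gamma\langle\tilde e_y-\tilde e_0,\eta\rangle}.\tag{13}$$

Set $a_*=1-\sigma/\gamma$ and $\rho=(\gamma-\sigma)/\sigma\le1$. Since $\sigma<\gamma$,

$$W^{a_*}\le e^{-(\gamma-\sigma)\langle\tilde e_0,\eta\rangle}\Big(\sum_{y\in A}e^{\sigma\langle\tilde e_y,\eta\rangle}\Big)^{\rho}.$$

Absorb the first exponential into the Gaussian measure. This produces a factor at most $Cn^{(\gamma-\sigma)^2/2}$, and by (9) it shifts each $\langle\tilde e_y,\eta\rangle$, $y\in A$, by $O(1)$. Jensen's inequality then yields

$$\mathbb E\,(n^{-\gamma^2}W)^{a_*}\le Cn^{-\gamma(\gamma-\sigma)+(\gamma-\sigma)^2/2+\rho(1+\sigma^2/2)}=Cn^{-\kappa}.$$

By (8) and Lemma 1(b), the remaining factor in (13) has every $L^m$ norm bounded by $C_{m,\varepsilon}n^\varepsilon$, for any $\varepsilon>0$. Take $a=a_*/p$ and apply Hölder's inequality with $p>1$ close to $1$. This gives

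$$\mathbb P(X'\in A\mid X=0)\le C_\varepsilon n^{-\kappa+\varepsilon}$$

for every $\varepsilon>0$. Summing over $n=r,2r,4r,\dots$ proves the upper bound in (12), for all $N$.

In particular, there is a fixed $r$ such that, for all $N$,

$$\tfrac12\le\mathbb P(|X-X'|\le r)\le(2r+1)\,\mathbb E\sum_xp_x^2 .$$

*Lower bound in (b).* Now let $I=\{|x|\le2r\}$ and $n=4r+1$. Discarding the mass outside $I$ can only lower the fraction of mass beyond distance $r$. Hence

$$\mathbb P(|X-X'|>r)\ge\sum_{y=r+1}^{2r}\int\frac{f_0f_y}{f(I)}\,d\nu.\tag{14}$$

For each $y$, use the admissible shift $h=\gamma\bar e+\sigma(\tilde e_0+\tilde e_y)$. Jensen's inequality after this change of measure gives

$$\log\int\frac{f_0f_y}{f(I)}\,d\nu\ge\mathbb E\log\frac{f_0f_y}{f(I)}(\eta+h)-\frac{|h|^2}2.$$

Let $d(x)$ be the distance to $\{0,y\}$. By (9), for $x\in I$,

$$|h|^2=\gamma^2\ell+2\sigma^2\log n+O(1),\qquad\langle e_x,h\rangle=\gamma\ell+\sigma\log\frac n{1+d(x)}+O(1).$$

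Put $B=\frac12\gamma^2(\ell-\log n)$. By (7) and (8), both $\mathbb E\log f_0$ and $\mathbb E\log f_y$ equal $B+\gamma\sigma\log n+O(1)$.

Since $F(\gamma)=\sqrt2\gamma\le\gamma\sigma$, Lemma 2(b) and (8) give

$$\mathbb E\log f(I)\le B+(\gamma\sigma+o(1))\log n.$$

The terms in $\ell$ cancel, so each integral in (14) is at least

$$n^{-\gamma^2/2+\gamma\sigma-\sigma^2-o(1)}=n^{-1-\kappa-o(1)}.$$

There are $r$ such integrals, which proves (12).

*Proof of (a).* We must show that $p_0\to0$ in probability given $X=0$, since its mean is $\mathbb E\sum_xp_x^2$.

Choose an arc $I$ uniformly among those of $n$ sites that contain $0$. The function $g_I=\exp(\gamma\langle\bar e,\xi\rangle-\gamma^2|\bar e|^2/2)$ is a probability density with respect to $\nu$. By translation invariance, the event $f(I)\le\varepsilon ng_I$ has probability

$$\int\frac{f(I)}n\,\mathbf 1\{f(I)\le\varepsilon ng_I\}\,d\nu\le\varepsilon .$$

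Outside this event, (7), (9) and $\gamma^2\le2$ give

$$p_0\le\frac{f_0}{\varepsilon ng_I}\le\varepsilon^{-1}\exp\big(\gamma\langle\tilde e_0,\eta\rangle+V\big),\qquad V=C(1+\Lambda(b))+|\log D_0|.\tag{15}$$

The variable $V$ has bounded mean and does not depend on $n$.

Apply (15) at the $m$ scales $n_j=\lceil e^{L^j}\rceil$, $j=1,\dots,m$, with $\varepsilon=m^{-2}$. For any choice of the arcs, (3) and (9) show that the corresponding Gaussians $G_j=\langle\tilde e_0,\eta\rangle$ have covariances $\log\min\{n_i,n_j\}+O(1)$.

As $L\to\infty$, the variables $G_j/\sqrt{\log n_j}$ therefore become independent standard normals, uniformly in $N\ge n_m$. Some $G_j$ is then at most $-\sqrt L$, except with probability at most $0.9^m+o(1)$. Consequently

$$p_0\le m^2e^{-\gamma\sqrt L+V}$$

except with probability at most $m^{-1}+0.9^m+o(1)$. Let $N\to\infty$, then $L\to\infty$, and finally $m\to\infty$. ∎

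## VI. Concluding Remarks

The ground state of the Davydov chain has power laws in both time and space without jitter, traps or tuning. They come from the zero-point motion of the acoustic lattice, and the number $\gamma$ of Eq. (1) fixes the relative noise level and all the exponents. Theorems 2–4 give a precise affirmative answer to the question in [1] about the vibrational soliton.

A lattice snapshot locates the excitation to within finitely many sites precisely when

$$\chi^2>\chi_c^2=\frac{\pi\hbar\,w^{3/2}}{4\sqrt M}.$$

For the commonly used values $w=13$ N/m and $M=114$ proton masses, this gives $\chi_c\approx94$ pN. The usually quoted couplings of 35–62 pN [3] lie on the delocalized, multifractal side. Even above the threshold, the conditional density has algebraic correlations, unlike the exponential tails of the sech envelope.

These results concern one quantum at zero temperature and zero total momentum on a long harmonic chain. The transition refers to a measurement of the displacements, and I claim no singularity of the ground-state energy. Moving kinks and thermal states are not covered, so the numbers above are not a prediction for short helices at physiological temperature.
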